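# Exactly when Ramsey Choice implies partial choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halbeisen and Schumacher determined when the Ramsey Choice principle $\mathrm{RC}_m$ implies partial choice for well-orderable families of $n$-element sets. We solve the same problem for arbitrary families and for linearly orderable families. The implication is provable in ZF for exactly fifteen pairs $(m,n)$ in the first case and exactly twenty in the second. In particular, $\mathrm{RC}_n$ implies $\mathrm C_n^-$ if and only if $n\in\{2,3,4,6\}$. This settles the question left open by Montenegro's theorem.

## 1. Introduction

Throughout, $m,n\ge 2$ are integers, and unprovability statements assume that ZF is consistent. We consider the following principles.

* $\mathrm{RC}_m$: every infinite set has an infinite subset $Y$ such that $[Y]^m$ has a choice function.
* $\mathrm C_n^-$: every infinite family of $n$-element sets has an infinite subfamily with a choice function.
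* $\mathrm{LOC}_n^-$ and $\mathrm{WOC}_n^-$: the restrictions of $\mathrm C_n^-$ to linearly orderable and to well-orderable families.
* $\mathrm{KW}_n^-$: every infinite family of $n$-element sets has an infinite subfamily with a function selecting a nonempty proper subset of each member.

### Previous results

Montenegro [9] proved $\mathrm{RC}_n\Rightarrow \mathrm C_n^-$ for $n=2,3,4$. Halbeisen and Tachtsis [7] showed that $\mathrm{RC}_m\not\Rightarrow\mathrm C_n^-$ if some prime divides $n$ but not $m$. They also showed that $\mathrm{RC}_{2n}$ implies $\mathrm{KW}_n^-$ for linearly orderable families.

The main theorem of Halbeisen and Schumacher [6] says that $\mathrm{RC}_m\Rightarrow\mathrm{WOC}_n^-$ is provable if and only if, whenever $n$ is a sum of primes from a set $P$, so is $m$. Beyond well-orderable families, they proved four implications:
$$\mathrm{RC}_6\Rightarrow\mathrm C_3^-,\quad \mathrm{RC}_6\Rightarrow\mathrm C_9^-,\quad \mathrm{RC}_5\Rightarrow\mathrm{LOC}_5^-,\quad \mathrm{RC}_7\Rightarrow\mathrm{LOC}_7^-.$$

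Halbeisen, Plati and Shelah [5] later showed, using the ternary Goldbach theorem, that $\mathrm{RC}_m\Rightarrow\mathrm{RC}_n$ is provable exactly when $m=n$ or $(m,n)=(2,4)$. They record the question whether $\mathrm{RC}_n\Rightarrow \mathrm C_n^-$ as open for $n\ge5$.

### New results

Let
$$\begin{aligned}\mathcal P=\{&(2,2),(2,4),(3,3),(4,2),(4,4),(6,2),(6,3),(6,4),\\&(6,6),(6,8),(6,9),(9,3),(10,5),(14,7),(15,5)\},\\ \mathcal Q=\{&(5,5),(7,7),(9,9),(11,11),(13,13)\}.\end{aligned}$$

**Theorem A.**

1. ZF proves $\mathrm{RC}_m\Rightarrow\mathrm C_n^-$ if and only if $(m,n)\in\mathcal P$.
2. ZF proves $\mathrm{RC}_m\Rightarrow\mathrm{LOC}_n^-$ if and only if $(m,n)\in\mathcal P\cup\mathcal Q$.

**Theorem B.** ZF proves $\mathrm{RC}_m\Rightarrow\mathrm{KW}_n^-$ if and only if $\gcd(m,n)>1$ and $m\le 3n$.

**Corollary.** ZF proves $\mathrm{RC}_n\Rightarrow\mathrm C_n^-$ exactly for $n\in\{2,3,4,6\}$. It proves $\mathrm{RC}_n\Rightarrow\mathrm{LOC}_n^-$ exactly for $n\in\{2,3,4,5,6,7,9,11,13\}$.

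The completeness of the lists is new. So are the implications for $(6,2)$, $(6,4)$, $(6,6)$, $(6,8)$, $(9,3)$, $(10,5)$, $(14,7)$, $(15,5)$ in part 1, and for $(9,9)$, $(11,11)$, $(13,13)$ in part 2.

Sections 2–5 prove the implications and take place in ZF. Sections 6 and 7 construct two families of permutation models. Section 8 combines the results.

Several ingredients have antecedents. The use of fixed-point-free groups in finite choice goes back to Mostowski [10]. Lemma 2.3 develops Montenegro's finite-outdegree argument. Lattices with boundedly many lower covers were studied by Ditor [2], and the set systems in Section 7 are convex geometries [3]. Amalgamation classes without large independent sets appear in [1]. Fraïssé limits serve as sets of atoms in [4, 5]. The method of verifying $\mathrm{RC}_m$ on a single orbit is used in [5, 7].

## 2. Bundles

For $N\ge2$ put
$$S_N=\{a: 0\le a\le N,\ \gcd(a,N)>1\}.$$
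Note that $0\in S_N$. We write $A+c$ for $A\cup\{c\}$ and $A-c$ for $A\setminus\{c\}$ when $A$ is a set of indices. A *fixed point* of a group is a point fixed by all its elements.

A *bundle of size $n$* is a family $(T_i)_{i\in I}$ of $n$-element sets, called *fibres*, with $I$ infinite. We take the fibres to be disjoint, tagging them with their indices if necessary. Put $T_D=\bigcup_{i\in D}T_i$.

A bundle is *irreducible* if no function selects a nonempty proper subset of $T_i$ for infinitely many $i$. Irreducibility passes to infinite subsets of $I$. The principle $\mathrm{KW}_n^-$ says that there is no irreducible bundle of size $n$.

For a finite group $G$, a *principal $G$-bundle* is a bundle with a right action of $G$ on $T_I$ that is free and transitive on each fibre. Its size is $|G|$.

**Lemma 2.1.** For each finite language there is a definable rule that linearly orders the orbits of $\operatorname{Aut}(U)$, for every finite structure $U$.

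*Proof.* Consider the bijections $u:|U|\to U$ for which the pulled-back structure on the integer $|U|$ is lexicographically least. Any two differ by an automorphism. Hence the orbit of $u(j)$ depends only on $j$. Order the orbits by their first occurrence. ∎

The words "first orbit" refer to this ordering.

**Lemma 2.2.** Let $(U_i)_{i\in I}$, with $I$ infinite, be a family of $k$-element structures in a finite language. There are a structure $U$, a group $G\le\operatorname{Aut}(U)$, and an irreducible principal $G$-bundle $(P_i)_{i\in J}$ with $J\subseteq I$, such that each $P_i$ has the form $uG$ for an isomorphism $u:U\to U_i$.

*Proof.* Consider bundles $(P_i)_{i\in J}$, with $J\subseteq I$, in which $P_i$ is a nonempty set of bijections $k\to U_i$. There is one of size $k!$. Take one of least size. It is irreducible.

For $u\in P_i$, let $\tau(u)$ be the pair consisting of the pulled-back structure on $k$ and the set $u^{-1}P_i\subseteq\operatorname{Sym}(k)$. Order the finitely many possible values of $\tau$. Selecting the elements of least value in each $P_i$ shows that $\tau$ is constant on $P_i$ for all but finitely many $i$. Shrink $J$ so that $\tau$ has a single value $(U,G)$.

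Now $P_i=uG$ for every $u\in P_i$. So $1\in G$, and $gG=G$ for all $g\in G$. Thus $G$ is a group. Its elements are automorphisms of $U$, since $u$ and $ug$ are both isomorphisms. ∎

If $Z\subseteq U$ is $G$-invariant, then $u[Z]$ does not depend on $u\in P_i$. So $Z$ determines a selection of subsets of the $U_i$, for $i\in J$.

### The standard setting

Assume $\mathrm{RC}_m$, and let $(T_i)_{i\in I}$ be irreducible. Take an infinite $Y\subseteq T_I$ with a choice function $f$ on $[Y]^m$. By irreducibility, $Y$ contains all but finitely many of the fibres it meets. After shrinking $I$, we may therefore assume that $f$ is defined on $[T_I]^m$.

Regard $T_I$ as a structure in a finite relational language that includes the relation "in the same fibre" and the relation $f(\{x_1,\dots,x_m\})=y$. For finite $A\subseteq D\subseteq I$, let $\operatorname{Aut}(D)$ be the automorphism group of the induced structure on $T_D$. Let $\operatorname{Aut}(D/A)$ be the subgroup fixing $T_A$ pointwise. Since automorphisms commute with $f$, we have:

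**(F)** *A subgroup of $\operatorname{Aut}(D)$ that preserves an $m$-element set has a fixed point in that set.*

Say that $I$ has *ACC* if there is no strictly increasing $\omega$-sequence of finite subsets of $I$.

A *closure system* on $I$ is a family $\mathcal L$ of finite subsets of $I$, closed under binary intersections, such that every finite $A\subseteq I$ is contained in a member. The least such member is $\operatorname{cl}(A)$. A *lower cover* of $D\in\mathcal L$ is a maximal member of $\mathcal L$ properly contained in $D$.

**Lemma 2.3.** In the standard setting, suppose that $I$ has ACC. Then there is a closure system $\mathcal L$ on $I$ with the following properties.

(a) If $A$ is a lower cover of $D$ and $c\in D\setminus A$, then $T_c$ lies in a single orbit of $\operatorname{Aut}(D/A)$.

(b) For each $c\in I$, some $D\in\mathcal L$ has two distinct lower covers that both contain $c$.

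*Proof.* We define decreasing closure systems $\mathcal L_k$, with closure operators $\operatorname{cl}_k$. Let $\mathcal L_0$ consist of all finite subsets of $I$.

Given $\mathcal L_k$ and a finite set $A$, let $b_k(A)$ be the set of $c\in I\setminus A$ such that $T_c$ does not lie in a single orbit of $\operatorname{Aut}(\operatorname{cl}_k(A+c)/A)$. This set is finite. To see this, name the elements of $T_A$ by constants. For each $c\in b_k(A)$, intersect $T_c$ with the first orbit that meets it. This selects a nonempty proper subset of $T_c$, so irreducibility applies.

Put
$$\mathcal L_{k+1}=\{D\in\mathcal L_k: b_k(A)\subseteq D\text{ for all }A\subseteq D\}.$$
This family is closed under intersections. Starting from any finite set, iterate the operation
$$X\mapsto\operatorname{cl}_k\Big(X\cup\bigcup_{A\subseteq X}b_k(A)\Big).$$
By ACC the iteration stabilizes, at a member of $\mathcal L_{k+1}$. Thus $\mathcal L_{k+1}$ is a closure system.

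Let $\mathcal L=\bigcap_k\mathcal L_k$. For finite $X$, the increasing sequence $\operatorname{cl}_k(X)$ stabilizes by ACC. Hence $\mathcal L$ is a closure system, and $\operatorname{cl}(X)=\operatorname{cl}_k(X)$ for large $k$.

In (a), we have $D=\operatorname{cl}(A+c)=\operatorname{cl}_k(A+c)$ for some $k$. Since $A\in\mathcal L_{k+1}$, we have $c\notin b_k(A)$, as required.

For (b), there are infinitely many members containing $c$. By ACC they do not form a chain. Take incomparable members $B,B'$ containing $c$, and let $D=\operatorname{cl}(B\cup B')$. Each of $B,B'$ lies in a lower cover of $D$, and no lower cover contains both. ∎

## 3. The lifting lemma

When every closed set has at most two lower covers, we can enlarge an irreducible bundle. This step is responsible for the bound $3n$, rather than $2n$, in Theorem B.

**Lemma 3.1.** Let $(T_c)_{c\in I}$ be an irreducible bundle of size $n$, and let $p$ be a prime dividing $n$. Let $\mathcal L$ be a closure system in which every member has at most two lower covers. Suppose we are given functions assigning

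* to each $c\in I$ a nonempty upward closed family $\mathcal S_c\subseteq\mathcal L$, and
* to each $c\in I$ and $D\in\mathcal S_c$ a set $\sigma_D(c)\subseteq T_c$ whose size is not divisible by $p$.

Then there is an irreducible principal bundle, indexed by a subset of $I$, whose size is a multiple of $n$ and is at least $2n$.

*Proof.* Fix $c$ and write $T=T_c$ and $\mathcal S=\mathcal S_c$. For $D\in\mathcal S$, let $\mu_D\in\mathbb F_p^T$ be the characteristic function of $\sigma_D(c)$ divided by $|\sigma_D(c)|$. Its coordinates sum to $1$.

Let $V=\mathbb F_p^{T\times T}$. Define a linear map $\partial:V\to\mathbb F_p^T$ on basis vectors by $\partial\delta_{(s,t)}=\delta_t-\delta_s$. If $\mu$ and $\nu$ both have coordinate sum $1$, then
$$\partial(\mu\otimes\nu)=\nu-\mu,\qquad\text{where }(\mu\otimes\nu)(s,t)=\mu(s)\nu(t).$$

*Step 1: a cocycle.* We define $z(A,D)\in V$ for $A\subseteq D$ in $\mathcal S$ so that
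$$\partial z(A,D)=\mu_D-\mu_A,\qquad z(A,D)=z(A,B)+z(B,D)\quad(A\subseteq B\subseteq D).\tag{1}$$
We use recursion on $|D|$. Put $z(D,D)=0$. For lower covers of $D$ belonging to $\mathcal S$, proceed as follows.

* If $D$ has two distinct lower covers $B_1,B_2$ and $C=B_1\cap B_2$ belongs to $\mathcal S$, put $z(B_j,D)=\mu_C\otimes\mu_D-z(C,B_j)$ for $j=1,2$.
* Otherwise, put $z(B,D)=\mu_B\otimes\mu_D$ for each lower cover $B\in\mathcal S$.

Every $A\in\mathcal S$ with $A\subsetneq D$ lies in a lower cover $B$ of $D$, and then $B\in\mathcal S$. Put $z(A,D)=z(A,B)+z(B,D)$. If there are two possibilities for $B$, then we are in the first case, and both give $z(A,C)+\mu_C\otimes\mu_D$. So $z$ is well defined.

The first identity in (1) holds by construction. For the second, when $B\ne D$, apply the induction hypothesis in a lower cover of $D$ containing $B$.

*Step 2: an affine space.* Let
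$$E=\{e:\mathcal S\to V\ :\ e(A)-e(D)=z(A,D)\text{ whenever }A\subseteq D\}.$$
The family $\mathcal S$ is directed. For a fixed $A_0\in\mathcal S$, the formula $e(A)=z(A,D)-z(A_0,D)$, with any $D\supseteq A\cup A_0$ in $\mathcal S$, defines an element of $E$ by (1). Two elements of $E$ differ by a constant. Thus $V$ acts freely and transitively on $E$ by addition, and $|E|=p^{n^2}$.

Put $\beta(e)=\mu_A+\partial e(A)$. By (1) and directedness, this does not depend on $A$. The coordinates of $\beta(e)$ sum to $1$.

Let $U_c$ be the structure on $T\sqcup E$ with a predicate for $T$ and, for each $\lambda\in\mathbb F_p$, the relations
$$(e'-e)(s,t)=\lambda\qquad\text{and}\qquad\beta(e)(t)=\lambda.$$
The definition of $U_c$ involves no choices, so the family $(U_c)_{c\in I}$ exists.

*Step 3: the group is larger than $n$.* Apply Lemma 2.2 to this family. We obtain an irreducible principal $G$-bundle, where $G$ is a group of automorphisms of a structure $T\sqcup E$ as above. Since $(T_c)$ is irreducible, $G$ is transitive on $T$. Hence $n$ divides $|G|$.

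Suppose that $|G|=n$. Then $G$ acts regularly on $T$. Take $g\in G$ of order $p$. All its cycles on $T$, and hence on $T\times T$, have length $p$. For the induced actions on $V$ and $\mathbb F_p^T$ we have
$$g(e+v)=ge+gv,\qquad \beta(ge)=g\beta(e).$$

Pick $e\in E$ and write $ge=e+v$. From $g^pe=e$ we get $v+gv+\dots+g^{p-1}v=0$. So $v$ sums to zero on each cycle of $g$, and therefore $v=y-gy$ for some $y\in V$. It follows that $g$ fixes $e+y$.

Thus $\beta(e+y)$ is constant on the cycles of $g$ in $T$. Its coordinate sum is then $0$ in $\mathbb F_p$, a contradiction. ∎

## 4. Arbitrary families

**Lemma 4.1.** Let a finite $p$-group $P$ act without fixed points on a finite set $W$. Let $m\le|W|$ be a positive multiple of $p$. Then some subgroup of $P$ preserves an $m$-element subset of $W$ and has no fixed point in it.

*Proof.* Use induction on $|W|+|P|$. Note that $p$ divides $|W|$. If $|W|=m$, we are done. Otherwise, if some orbit has size $p$, delete it. If there is no such orbit, then all orbits have size at least $p^2$. In that case a subgroup of index $p$ still has no fixed point. ∎

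**Proposition 4.2.** If $\gcd(m,n)>1$ and $m\le3n$, then $\mathrm{RC}_m$ implies $\mathrm{KW}_n^-$.

*Proof.* Let $p$ be a common prime divisor of $m$ and $n$. Suppose that there is an irreducible bundle of size $n$, and pass to the standard setting.

For finite $D\subseteq I$, let $W(D)$ be the union of the $\operatorname{Aut}(D)$-orbits of size divisible by $p$. A Sylow $p$-subgroup of $\operatorname{Aut}(D)$ has no fixed point in $W(D)$. By Lemma 4.1 and (F), $|W(D)|<m$. Hence the set $R(D)=\{c\in D:T_c\subseteq W(D)\}$ satisfies
$$|R(D)|<m/n\le 3.\tag{2}$$

For $c\in D\setminus R(D)$, let $O$ be the first orbit of size prime to $p$ that meets $T_c$. Put $\sigma_D(c)=O\cap T_c$. All fibres meeting $O$ meet it in equally many points, so $|\sigma_D(c)|$ divides $|O|$ and is prime to $p$. In particular, $\sigma_D(c)$ is a nonempty proper subset of $T_c$.

The set $I$ has ACC. Otherwise there would be a sequence of disjoint finite sets $D_k\subseteq I$ with $|D_k|\ge3$. By (2), the sets $\sigma_{D_k}(c)$, for $c\in D_k\setminus R(D_k)$, would contradict irreducibility.

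Take $\mathcal L$ from Lemma 2.3. If $A$ is a lower cover of $D$ and $c\in D\setminus A$, then $T_c$ lies in one orbit of $\operatorname{Aut}(D)$. That orbit is a union of fibres, so $c\in R(D)$. Consequently:

**(∗)** *As $A$ ranges over the lower covers of $D$, the sets $D\setminus A$ are pairwise incomparable nonempty subsets of $R(D)$.*

*Case 1: $m\le2n$.* Then $|R(D)|\le1$ for all $D$. By (∗), no member of $\mathcal L$ has two lower covers. This contradicts Lemma 2.3(b).

*Case 2: $2n<m\le3n$.* By (2) and (∗), each member of $\mathcal L$ has at most two lower covers. Moreover, if two distinct lower covers of $D$ both contain $c$, then $R(D)$ has two elements other than $c$, so $c\notin R(D)$.

Let $\mathcal S_c$ be the upward closure in $\mathcal L$ of $\{D\in\mathcal L:c\in D\setminus R(D)\}$. It is nonempty by Lemma 2.3(b). If $D\in\mathcal S_c$ and $c\in R(D)$, then $D$ has a lower cover $A\in\mathcal S_c$. By the preceding paragraph, this $A$ is unique. For such $D$, define recursively $\sigma_D(c)=\sigma_A(c)$.

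Lemma 3.1 now gives an irreducible bundle of size $n'\ge2n$ with $p\mid n'$. Since $m\le2n'$, this contradicts Case 1 applied to $n'$. ∎

## 5. Linearly ordered families

**Proposition 5.1.** Assume $\mathrm{RC}_m$. Suppose there is an irreducible principal $G$-bundle of size $N\ge2$ with a linearly ordered index set. Then:

(a) $m\notin S_N+S_N$;

(b) $(m,N)$ is neither $(11,6)$ nor $(13,6)$.

*Proof.* Pass to the standard setting. Include in the structure the ordering of the fibres and the graphs of the maps $t\mapsto tg$, for $g\in G$.

Then $\operatorname{Aut}(D)$ preserves each fibre $T_c$. It acts there through the group $L_c$ of permutations of $T_c$ that commute with $G$. The group $L_c$ is isomorphic to $G$ and acts regularly. So a nontrivial subgroup of $L_c$ has no fixed point, and a transitive subgroup is all of $L_c$.

*Claim 1. Suppose that $c_1,\dots,c_r\in D$ are distinct and that $\operatorname{Aut}(D)$ maps onto $L_{c_1}\times\dots\times L_{c_r}$. Then $m$ is not a sum of $r$ elements of $S_N$.*

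Suppose $m=\sum a_j$ with $a_j\in S_N$. Choose a subgroup $H_j\le L_{c_j}$ of prime order dividing $a_j$. Choose a union $s_j\subseteq T_{c_j}$ of $H_j$-orbits with $|s_j|=a_j$. The preimage of $\prod H_j$ preserves $\bigcup s_j$ and has no fixed point in it. This contradicts (F).

*Claim 2. If $m$ is a sum of primes dividing $N$, then $I$ has ACC.*

Otherwise, using the linear order, we obtain a countably infinite subset of $I$. Identify it with $\omega$, and as usual identify $k$ with $\{0,\dots,k-1\}$.

For each $k$ there is $i\ge k$ such that $\operatorname{Aut}(l/k)$ is transitive on $T_i$ for all $l>i$. If not, name the elements of $T_k$ by constants. For each $i\ge k$, take the least $l$ for which transitivity fails, and select the first orbit in $T_i$. This contradicts irreducibility.

Let $m$ be a sum of $r$ primes dividing $N$. Starting from $k_1=0$, choose such an $i_j$ for $k_j$, and put $k_{j+1}=i_j+1$. Take $l>i_r$. The group $\operatorname{Aut}(l/k_j)$ fixes $T_{i_1},\dots,T_{i_{j-1}}$ pointwise and maps onto $L_{i_j}$. Hence $\operatorname{Aut}(l)$ maps onto $\prod_{j\le r}L_{i_j}$. This contradicts Claim 1 and proves Claim 2.

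If (a) or (b) fails, then Claim 2 applies, and we may take $\mathcal L$ from Lemma 2.3. Let $D$ be any member with distinct lower covers $A_1,A_2$; such members exist. Choose $c_1\in A_2\setminus A_1$ and $c_2\in A_1\setminus A_2$. The group $\operatorname{Aut}(D/A_1)$ maps onto $L_{c_1}$ and fixes $T_{c_2}$ pointwise. The symmetric statement also holds. Therefore
$$\operatorname{Aut}(D)\text{ maps onto }L_{c_1}\times L_{c_2}.\tag{3}$$
Together with Claim 1, this proves (a).

For (b), suppose $N=6$ and $m\in\{11,13\}$. We show that

**(∗∗)** *$\operatorname{Aut}(D)$ acts trivially on $T_c$ for every $c\in D\setminus\{c_1,c_2\}$.*

Choose subgroups $H_j,H_j'\le L_{c_j}$ of orders $2$ and $3$, respectively. They generate $L_{c_j}$. By (3), the preimages of $H_1\times H_2'$ and $H_1'\times H_2$ generate $\operatorname{Aut}(D)$.

If (∗∗) fails at $c$, then one of these preimages, say $K$, acts nontrivially on $T_c$, and hence without fixed points. On one of $T_{c_1},T_{c_2}$ the $K$-orbits have size $3$, and on the other they have size $2$. Take $T_c$, one of those orbits of size $3$, and $(m-9)/2$ of those orbits of size $2$. Their union contradicts (F). This proves (∗∗).

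By (∗∗) and Lemma 2.3(a), every lower cover $A$ of $D$ satisfies $D\setminus A\subseteq\{c_1,c_2\}$. So every member of $\mathcal L$ has at most two lower covers. Put
$$\mathcal S_c=\{D\in\mathcal L:c\in D\text{ and }\operatorname{Aut}(D)\text{ acts trivially on }T_c\}.$$
This family is nonempty by Lemma 2.3(b) and (∗∗). It is upward closed because automorphisms preserve each fibre and so restrict to smaller index sets. For $D\in\mathcal S_c$, let $\sigma_D(c)$ be the first orbit in $T_c$, which is a singleton.

Lemma 3.1, with $p=2$, gives an irreducible principal bundle with a linearly ordered index set, of size $N'\ge12$ with $6\mid N'$. But $m=3+(m-3)\in S_{N'}+S_{N'}$, contradicting (a). ∎

## 6. A cyclic permutation model

We use permutation models over a ground model of ZFA + AC; see [8, Chapter 4]. Two standard facts are needed.

**Transfer.** If a finite conjunction of injectively boundable statements holds in a permutation model, then it is consistent with ZF (Pincus [11, Theorem 3A3]). The principle $\mathrm{RC}_m$ is injectively boundable, since it holds automatically for sets with a countably infinite subset. The negations of $\mathrm C_n^-$, $\mathrm{LOC}_n^-$ and $\mathrm{KW}_n^-$ are boundable, hence injectively boundable. This is the same transfer as in [6, 7]. Thus permutation models suffice for all our unprovability results.

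**Equivariant choice.** Let $Y$ be a set in the model, preserved by a group $H$ in the defining filter. Suppose that, for each $s\in[Y]^m$, the stabilizer of $s$ in $H$ has a fixed point in $s$. Then $[Y]^m$ has a choice function in the model. Indeed, in the ground model choose one $s$ from each $H$-orbit, choose such a fixed point, and extend equivariantly.

Call $N\ge2$ *admissible for $n$* if
$$n=d_1+\dots+d_r\quad\text{with }1<d_j\mid N\text{ for all }j.\tag{4}$$
Equivalently, $n$ is a sum of primes dividing $N$.

**Proposition 6.1.** For each $N\ge2$ there is a permutation model in which:

* $\mathrm{RC}_m$ holds whenever $\gcd(m,N)=1$;
* $\mathrm{KW}_N^-$ fails;
* $\mathrm C_n^-$ fails whenever $N$ is admissible for $n$.

*Proof.* The set of atoms is $\bigsqcup_{k\ge1}\mathbb Z/N^k\mathbb Z$. The group $\mathbb Z$ acts by translation on all levels simultaneously. The filter is generated by the subgroups $N^k\mathbb Z$.

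Let $X$ be an infinite set in the model, preserved by $H=N^j\mathbb Z$. Every $H$-orbit in $X$ has size dividing a power of $N$. Every infinite sequence of natural numbers has a nondecreasing infinite subsequence. Apply this successively to the exponents of the primes dividing $N$. In the ground model we obtain distinct orbits $O_0,O_1,\dots$ in $X$ such that $|O_k|$ divides $|O_{k+1}|$. Their union $Y$ is infinite and is preserved by $H$.

Let $s\in[Y]^m$, where $\gcd(m,N)=1$. Its stabilizer in $H$ is $tH$ for some $t\ge1$. The orbits of $tH$ on $O_k$ have size $|O_k|/\gcd(|O_k|,t)$, and these numbers also form a divisibility chain. So the least size of an orbit in $s$ divides $m$. It also divides a power of $N$, and hence equals $1$. By equivariant choice, $\mathrm{RC}_m$ holds.

For $0\le a<N^k$, let $T_{k,a}$ be the set of the $N$ atoms in $\mathbb Z/N^{k+1}\mathbb Z$ that are congruent to $a$ modulo $N^k$. For $d\mid N$, let $T_{k,a}/d$ be its partition into the $d$ congruence classes modulo $dN^k$. Given (4), put
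$$F_{k,a}=\bigcup_{j=1}^r\{j\}\times(T_{k,a}/d_j).$$
The families of all $T_{k,a}$ and of all $F_{k,a}$ belong to the model, and $|F_{k,a}|=n$.

Translation by $N^k$ permutes $T_{k,a}$ transitively and permutes $F_{k,a}$ without fixed points. An infinite subfamily of either family involves arbitrarily large $k$. Any function in the model is invariant under translation by $N^k$ for all large $k$. Thus the two families refute $\mathrm{KW}_N^-$ and $\mathrm C_n^-$. ∎

For example, $N=6$ already gives $\mathrm{RC}_5\not\Rightarrow\mathrm C_5^-$.

## 7. A permutation model with three extreme points

**Proposition 7.1.** For each $N\ge2$ there is a permutation model in which:

* $\mathrm{RC}_m$ holds whenever $m\notin S_N+S_N+S_N$;
* $\mathrm{KW}_N^-$ fails;
* $\mathrm{LOC}_n^-$ fails whenever $N$ is admissible for $n$.

The proof occupies this section. Write $\mathbb Z_N=\mathbb Z/N\mathbb Z$.

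### 7.1. Construction

For a family $\mathcal W$ of finite sets and $C\in\mathcal W$, let
$$\operatorname{ex}_{\mathcal W}(C)=\{c\in C:C-c\in\mathcal W\}$$
be the set of *extreme points* of $C$. Call $\mathcal W$ a *$k$-system* if:

(i) it is closed under binary intersections;

(ii) whenever $A\subsetneq C$ are members, $C$ has an extreme point outside $A$;

(iii) every member has at most $k$ extreme points.

By (ii), any members $A\subseteq C$ are joined by a chain of members that grows one point at a time.

A *frame* consists of:

* a linearly ordered set $I$;
* a closure system on $I$ that contains $\emptyset$ and is a $3$-system, whose members we call *closed*;
* disjoint sets $T_i$, for $i\in I$, each with a free transitive action of $\mathbb Z_N$;
* a *marker* $t(C,i)\in T_i$ for every closed $C$ and every $i\in C\setminus\operatorname{ex}(C)$.

Each closed set induces a finite frame, which we denote by the same letter. Isomorphisms preserve all the data and commute with the $\mathbb Z_N$-actions. An *embedding* of a finite frame is an isomorphism onto the frame induced on a closed set.

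**Lemma 7.2.** If finite frames $B$ and $C$ intersect in a common closed subframe $A$, then there is a frame on $B\cup C$ in which both are closed subframes.

*Proof.* First let $B=A+b$ and $C=A+c$. Take as closed sets those of $B$, those of $C$, and $B\cup C$.

If $B'$ is closed in $B$ and $C'$ is closed in $C$, then $B'\cap C'=(B'\cap A)\cap(C'\cap A)$ is closed. The set $B\cup C$ has exactly the extreme points $b,c$, and every other closed set omits one of them. So we have a $3$-system. Amalgamate the linear orders, and choose the markers of $B\cup C$ arbitrarily.

In general, use induction on $|B\setminus A|+|C\setminus A|$. The cases $B=A$ and $C=A$ are trivial. If, say, $|B\setminus A|\ge2$, take a closed $B'$ with $A\subsetneq B'\subsetneq B$. Amalgamate $B'$ and $C$ over $A$, and then amalgamate $B$ and $B'\cup C$ over $B'$. ∎

There are countably many isomorphism types of finite frames. The usual Fraïssé construction therefore gives a countably infinite frame $M$, the union of a chain of finite closed subframes, with this extension property:

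> If $A$ is a closed subframe both of $M$ and of a finite frame $B$, then $B$ embeds in $M$ over $A$.

By back-and-forth, every isomorphism between closed subframes of $M$ extends to an automorphism of $M$.

From now on $I$ and $T_i$ refer to $M$, and we identify $i$ with the set $T_i$. Let $\Gamma=\operatorname{Aut}(M)$, and let $\Gamma_A$ be the pointwise stabilizer of $T_A$. Our permutation model has atoms $T_I$, group $\Gamma$, and finite supports. We say that a closed set $A$ *supports* $x$ if $\Gamma_A$ fixes $x$. Every element of the model has a closed support.

We record two properties.

**(M1)** *If $B$ and $B+c$ are closed and $c\notin B$, then the $\Gamma_B$-orbit of $c$ is infinite.*

To see this, amalgamate arbitrarily many copies of $B+c$ over $B$, and embed the result in $M$ over $B$.

**(M2)** *If $A$ is closed and $c\notin A$, then some $g\in\Gamma_A$ fixes $c$ and acts on $T_c$ by adding $1$.*

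Let $D=\operatorname{cl}(A+c)$. By (ii), $D$ has an extreme point outside $A$. By minimality of $D$, that point is $c$. By (i), $c$ is extreme in every closed subset of $D$ that contains it. So the frame $D$ has no marker in $T_c$. Adding $1$ on $T_c$ and fixing everything else is therefore an automorphism of $D$. It extends to $M$.

Given (4), the sets
$$F_i=\bigcup_{j=1}^r\{j\}\times(T_i/d_j\mathbb Z_N),\qquad i\in I,$$
form a linearly ordered family of $n$-element sets in the model. The automorphism in (M2) permutes $T_c$ transitively and permutes $F_c$ without fixed points. Apply it with $A$ a support of a proposed selection or choice function, and with $c\notin A$ an index in its domain. This shows that $\mathrm{KW}_N^-$ and $\mathrm{LOC}_n^-$ fail.

### 7.2. Intersections of supports

**Lemma 7.3.** Let $b,c\notin B$ be distinct. Suppose that $B$, $B+b$, $B+c$ and $B+b+c$ are closed. If $B+b$ and $B+c$ both support $x$, then $B$ supports $x$.

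*Proof.* It suffices to show that $gx=x$ for every $g\in\Gamma_B$ that moves $b$. Indeed, by (M1) these elements form the complement of a proper subgroup, so they generate $\Gamma_B$.

Fix such a $g$. Put $b'=gb$, and take a closed set $E\supseteq B+b+b'$. We construct a frame $E+w$, with $w$ a new point, in which $w$ lies over both $B+b$ and $B+b'$ as $c$ lies over $B+b$.

*The closed sets.* Let
$$\mathcal W_1=\{C\subseteq B+b:C+c\text{ is closed}\},\qquad\mathcal W_2=g\mathcal W_1.$$
Their members are closed, by (i). For $C\in\mathcal W_1$ we have $\operatorname{ex}(C+c)=\operatorname{ex}_{\mathcal W_1}(C)+c$. Hence $\mathcal W_1$ and $\mathcal W_2$ are $2$-systems. They agree on subsets of $B$ and both contain $B$. Their largest members are $B+b$ and $B+b'$.

Choose two chains of closed sets, each growing one point at a time:
$$B=P_0\subset P_1=B+b\subset\dots\subset P_l=E,$$
$$B=Q_0\subset Q_1=B+b'\subset\dots\subset Q_l=E.$$
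Let $\mathcal W_0=\{P_i\cap Q_j:i,j\le l\}$. This family is closed under intersections and contains $B$, $B+b$, $B+b'$ and $E$.

Given $C\in\mathcal W_0$ with $C\ne B$, take $i,j$ least such that $C\subseteq P_i$ and $C\subseteq Q_j$. Then $C=P_i\cap Q_j$, and $C$ contains the point of $P_i\setminus P_{i-1}$ and the point of $Q_j\setminus Q_{j-1}$. Deleting either point gives a member of $\mathcal W_0$. Every member properly contained in $C$ omits one of these points. So $\mathcal W_0$ is a $2$-system.

We claim that $\mathcal W=\mathcal W_0\cup\mathcal W_1\cup\mathcal W_2$ is a $2$-system. The intersection of any member of $\mathcal W$ with $B+b$ lies in $\mathcal W_1$, and its intersection with $B+b'$ lies in $\mathcal W_2$. This gives (i). It also shows that the members contained in $B+b$ are exactly those of $\mathcal W_1$, and likewise for $B+b'$ and $\mathcal W_2$. Hence (ii) and (iii) hold at members of $\mathcal W_1\cup\mathcal W_2$.

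Let $C$ be any other member, and let $A\subsetneq C$ belong to $\mathcal W$. The set $A\cup B$ is $A$ if $A\in\mathcal W_0$, and otherwise is one of $B$, $B+b$, $B+b'$. In each case $A\cup B\in\mathcal W_0$ and $A\cup B\subsetneq C$. This gives (ii) at $C$. Applied to $A=C-e$, it also gives $\operatorname{ex}_{\mathcal W}(C)=\operatorname{ex}_{\mathcal W_0}(C)$. The claim follows.

Take as closed subsets of $E+w$ the closed subsets of $E$ and the sets $C+w$ with $C\in\mathcal W$. This family is closed under intersections, and
$$\operatorname{ex}(C+w)=\operatorname{ex}_{\mathcal W}(C)+w.$$
It is therefore a $3$-system.

*The remaining data.* The points $b,b'$ determine the same cut in the ordered set $B$. So we can place $w$ in the cut of $B$ determined by $c$, above both $b,b'$ if $c>b$, and below both if $c<b$.

Let $T_w$ be a copy of $T_c$. Define
$$\varphi:T_{B+b+c}\to T_{B+b+w},\qquad\varphi':T_{B+b+c}\to T_{B+b'+w}$$
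as follows. Both are the copying map on $T_c$. On $T_{B+b}$, the map $\varphi$ is the identity and $\varphi'$ is $g$. These bijections match the orders, the actions and the closed sets.

Transport the markers along $\varphi$ and $\varphi'$. The two prescriptions agree on closed subsets of $B+w$, since the maps agree on $T_{B+c}$. They also agree with the existing markers of $E$. Choose all other new markers arbitrarily. Then $E+w$ is a frame, and $\varphi,\varphi'$ are embeddings.

*Conclusion.* Embed $E+w$ in $M$ over $E$, and extend $\varphi,\varphi'$ to $h,h'\in\Gamma$. Since $B+b$ supports $x$, we have $hx=x$ and $h'x=gx$. Since $B+c$ supports $x$, we have $hx=h'x$. Thus $gx=x$. ∎

**Lemma 7.4.** If closed sets $D$ and $D'$ support $x$, then so does $D\cap D'$.

*Proof.* Use induction on the size of a closed set $E\supseteq D\cup D'$. We may assume that $D\ne E$ and $D'\ne E$. Choose extreme points $b\notin D$ and $c\notin D'$ of $E$. If $b=c$, apply the induction hypothesis in $E-b$.

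Otherwise, $E-b$ and $E-c$ both support $x$. By Lemma 7.3, so does $B=E\setminus\{b,c\}$. The induction hypothesis in $E-b$ shows that $D\cap B$ supports $x$. The induction hypothesis in $E-c$ then shows that $D\cap B\cap D'=D\cap D'$ supports $x$. ∎

### 7.3. Verification of Ramsey Choice

Suppose $m\notin S_N+S_N+S_N$. Let $X$ be an infinite set in the model, with closed support $A$. If $A$ supports every element of $X$, then $X$ is well-orderable in the model and we are done.

Otherwise, take $x\in X$ not supported by $A$. Let $D$ be minimal among the closed supports of $x$ that contain $A$. Choose $c\in\operatorname{ex}(D)\setminus A$ and put $B=D-c$. Then $B$ does not support $x$.

If $g\in\Gamma_B$ fixes $x$, then $gc=c$. For otherwise the supports $B+c$ and $B+gc$ of $x$ would intersect in $B$, contrary to Lemma 7.4. Hence, on the orbit $Y=\Gamma_Bx\subseteq X$, there is a well-defined $\Gamma_B$-equivariant map
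$$\pi:Y\to I,\qquad\pi(gx)=gc.$$
By (M1), $Y$ is infinite.

Let $i\in\pi[Y]$. The stabilizer of $i$ in $\Gamma_B$ is transitive on $\pi^{-1}(i)$ and acts on $T_i$ by translations. Every element of $\pi^{-1}(i)$ is supported by $B+i$. So the action on $\pi^{-1}(i)$ factors through the action on $T_i$, that is, through a subgroup of $\mathbb Z_N$. Consequently $|\pi^{-1}(i)|\le N$, and the orbits on $\pi^{-1}(i)$ of any subgroup of this stabilizer have a common size dividing $N$.

Let $s\in[Y]^m$, and let $K$ be its stabilizer in $\Gamma_B$. The group $K$ preserves the finite ordered set $\pi[s]$, so it fixes each of its elements. It also preserves $C=\operatorname{cl}(\pi[s])$.

If some $i\in\pi[s]$ is not extreme in $C$, then $K$ fixes the marker $t(C,i)$. It therefore fixes $T_i$ pointwise, and hence fixes the nonempty set $s\cap\pi^{-1}(i)$ pointwise.

Otherwise $|\pi[s]|\le3$. If $K$ had no fixed point in $s$, then each $|s\cap\pi^{-1}(i)|$ would belong to $S_N$. This would give $m\in S_N+S_N+S_N$, contrary to assumption.

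So in both cases $K$ has a fixed point in $s$. By equivariant choice, $[Y]^m$ has a choice function in the model. This proves Proposition 7.1. ∎

## 8. Proofs of the theorems

### Theorem B

Sufficiency is Proposition 4.2. If $\gcd(m,n)=1$, use Proposition 6.1 with $N=n$. If $m>3n$, use Proposition 7.1 with $N=n$. ∎

### Theorem A: necessity

Write $\langle p_1,\dots,p_r\rangle$ for the set of nonnegative integer combinations of $p_1,\dots,p_r$. Suppose that ZF proves $\mathrm{RC}_m\Rightarrow\mathrm{LOC}_n^-$. By Proposition 7.1, $m\in S_N+S_N+S_N$ for every $N$ admissible for $n$. This has three consequences.

1. For every prime $q\mid n$, we have $m\in\{q,2q,3q\}$. Take $N=q$.
2. We have $m\le18$ and $m\ne17$. Indeed, $6$ is admissible for every $n\ge2$, and $S_6=\{0,2,3,4,6\}$.
3. For primes $p_j$, if $n\in\langle p_1,\dots,p_r\rangle$, then $m\in\langle p_1,\dots,p_r\rangle$. Take $N=\prod p_j$.

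Among integers at least $2$, the set $\langle3,5,7\rangle$ omits exactly $2$ and $4$. The set $\langle5,7,11,13\rangle$ omits exactly $2,3,4,6,8,9$. Let $q$ be the least prime divisor of $n$.

*If $q=2$*, then $m\in\{2,4,6\}$. By consequence 3, $n\in\{2,4\}$ when $m\in\{2,4\}$, and $n\in\{2,4,6,8\}$ when $m=6$.

*If $q=3$*, then $m\in\{3,6,9\}$, and consequence 3 gives $n\in\{3,9\}$. It also excludes $(m,n)=(3,9)$, since $9=2+7$.

*If $q\ge5$*, then consequences 1 and 2 give $m\in\{5,10,15,7,14,11,13\}$ and show that $n$ is a power of $q$. Now
$$25=2\cdot7+11,\quad49=11+2\cdot19,\quad121=6\cdot17+19,\quad169=23+2\cdot73.$$
By consequence 3, these identities exclude $q^2\mid n$. So $n=q$.

In every case $(m,n)\in\mathcal P\cup\mathcal Q$.

Since $\mathrm C_n^-$ implies $\mathrm{LOC}_n^-$, it remains to exclude $\mathcal Q$ from part 1. Apply Proposition 6.1 with $N=6$ for $n=5,7,11,13$, and with $N=14$ for $n=9$.

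### Theorem A: sufficiency

Assume $\mathrm{RC}_m$. Let $\mathcal F$ be an infinite family of $n$-element sets, no infinite subfamily of which has a choice function.

Lemma 2.2 gives a group $G\le\operatorname{Sym}(n)$ and an irreducible principal $G$-bundle indexed by a subfamily of $\mathcal F$. The group $G$ has no fixed point, since a fixed point would give a choice function on that subfamily. Put $N=|G|\ge2$. The orbit decomposition shows that $n$ is a sum of primes dividing $N$. By Proposition 4.2,
$$\gcd(m,N)=1\quad\text{or}\quad m>3N.\tag{5}$$

For $(m,n)\in\mathcal P$, the following table contradicts (5).

| $m$ | $n$ | $N$ is divisible by |
|---|---|---|
| $2,4$ | $2,4$ | $2$ |
| $3,9$ | $3$ | $3$ |
| $6$ | $2,3,4,6,8,9$ | $2$ or $3$ |
| $10,15$ | $5$ | $5$ or $6$ |
| $14$ | $7$ | $6$, $7$ or $10$ |

Finally, let $(m,n)\in\mathcal Q$, so that $m=n$, and suppose that $\mathcal F$ is linearly orderable. Since $n$ is prime or equals $9$, condition (5) forces $\gcd(n,N)=1$.

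If $6\mid N$, then $n=3+(n-3)\in S_N+S_N$, unless $N=6$ and $n\in\{11,13\}$. Either possibility contradicts Proposition 5.1.

If $6\nmid N$, write $n$ as a sum of primes dividing $N$. At least two distinct primes occur, because $\gcd(n,N)=1$. At most two occur, because $2$ and $3$ do not both occur and $2+5+7>13$. Hence $N\ge10$, and $n=a+b$, where $a$ and $b$ are positive multiples of the two primes. Both are at most $11$, and the value $11$ can occur only if $11\mid N$. Thus $a,b\in S_N$, contradicting Proposition 5.1(a). ∎
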